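\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Spheres at singular length-minimizers]{Generic sub-Riemannian spheres at singular length-minimizers: the $C^1$ classification in the Martinet and Engel cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the shape of a small sub-Riemannian sphere at the end-point of a strictly singular length-minimizer, for generic metrics on the Martinet and Engel distributions. This answers a question of Agrachev. In the Martinet case there are exactly two germs up to $C^1$ diffeomorphisms, and we give their normal forms. In the Engel case the classification has exactly one continuous modulus, which varies with the radius. We also describe the nearby points of the sphere that are reached by more than one length-minimizer.
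\end{abstract}

\maketitle

\section{Introduction}

The main difficulties of sub-Riemannian geometry come from the critical points of the end-point map. Open mapping theorems of the second order \cite{AS}, of the third order \cite{BMP}, and of any order \cite{BMS} give conditions under which a singular curve is not length-minimizing. When the curve does minimize, the end-point map extended by the length is not open, and one would like to know what its image looks like. This amounts to describing the sphere at the end-point of the curve.

This is Problem IV in Agrachev's list \cite{Ag}. It asks for the $C^1$ classification of the germs of spheres at the points of optimal singular curves, for generic metrics, first for the Martinet distribution and then for the Engel distribution. In this paper we give both classifications, for small spheres.

Let $(M,\Delta,g)$ be a smooth sub-Riemannian manifold of rank $2$ and dimension $n\in\{3,4\}$, and let $q_0\in M$. We assume that there are coordinates centered at $q_0$ in which
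\be\label{eq:nf}
\Delta=\{dz=x^2dy\}\quad(n=3),\qquad
\Delta=\{d\zeta=x\,dy,\ dz=x^2dy\}\quad(n=4).
\ee
These are the normal forms at a Martinet point and at any point of an Engel distribution, see \cite{ABB,Mbook}. The metric $g$ is arbitrary. The only singular curve through $q_0$ is the $y$-axis. Let $\gamma$ be an arc-length parameterization of it, with $\gamma(0)=q_0$. Short arcs of $\gamma$ are the unique length-minimizers between their end-points, see \cite{Mont,LS}. We are interested in the germ at $\gamma(T)$ of the closed ball with center $q_0$ and small radius $T>0$.

Let $e_1,e_2$ be an orthonormal frame with $e_1=\dot\gamma$ along $\gamma$. The adjoint curve of $\gamma$ is $dz$, up to a constant factor, and we let
\[
a(t)=\tfrac12\big|\big\langle dz,[e_2,[e_2,e_1]](\gamma(t))\big\rangle\big|>0 .
\]
This is the Legendre coefficient of the second differential of the end-point map. Our assumptions are the following.
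\begin{itemize}
\item[(H1)] $\dot a(0)\neq0$.
\item[(H2)] For every $T>0$ the arc $\gamma|_{[0,T]}$ is strictly singular, i.e., it is not a normal extremal.
\item[(H3)] If $n=3$, the number $\chi(0)$ defined in \eqref{eq:chi} is not zero.
\end{itemize}
They hold for an open and dense set of jets of $g$ at $q_0$, see Section~\ref{sec:coord}. Two germs of sets are \emph{$C^1$-equivalent} if a germ of $C^1$ diffeomorphism of the ambient spaces maps one onto the other. We write $x_+=\max\{x,0\}$.

\begin{thm}\label{thm:M}
Let $n=3$ and assume (H1)--(H3). For every small $T>0$, the germ at $\gamma(T)$ of the ball with center $q_0$ and radius $T$ is $C^1$-equivalent to the germ at $0\in\R^3$ of:
\begin{itemize}
\item[(i)] $\{z\ge -|x|\,y_+^{5/2}\}$, if $\dot a(0)>0$;
\item[(ii)] $\{z\ge -|x|\,y_+^{2}-|y|\,x_+^{2}\}$, if $\dot a(0)<0$.
\end{itemize}
The boundaries of these two germs are not $C^1$-equivalent.
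\end{thm}

Reversing $\gamma$ changes the sign of $\dot a(0)$. So the singular curve meets a generic small Martinet sphere at one point of each type. In the Engel case the answer is of a different nature.

\begin{thm}\label{thm:E}
Let $n=4$, assume (H1) and (H2), and for small $T>0$ let
\[
\kappa=\max\big\{a(T)/a(0),\,a(0)/a(T)\big\}^{1/2}>1 .
\]
The number $\kappa$ is a complete invariant of the germ at $\gamma(T)$. Namely, given two such structures, centers, and radii:
\begin{itemize}
\item[(i)] if the germs of the spheres are $C^1$-equivalent, then the values of $\kappa$ agree;
\item[(ii)] if the values of $\kappa$ agree, then the germs of the balls are $C^1$-equivalent.
\end{itemize}
\end{thm}

Since $\kappa$ is strictly increasing in $T$, the germs at the points $\gamma(T)$ are pairwise inequivalent. In particular, there is no finite or countable list of normal forms for generic Engel spheres. The modulus has a projective meaning. The main part of the cut locus on the sphere is tangent to the cone over two arcs of a conic, and the cross-ratio of the four ends of these arcs is $3(\kappa^2-1)/(2\kappa+1)^2$.

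The flat Martinet sphere was computed in \cite{ABCK}, and the cut locus of the Engel group in \cite{ArS}. In both models the singular curve is also normal and $a$ is constant. The closest earlier work is by Bonnard and Tr\'elat \cite{BT}, who studied the Martinet sphere near a strictly singular curve and obtained asymptotics for its trace on the Martinet surface in integrable cases; see also \cite{Tr}. The reduction of the extremal flow to a pendulum comes from \cite{ABCK,BT}. To our knowledge, no classification of the full germ was known for generic metrics. Small spheres are studied in \cite{RR} under an index condition, where the distance is Lipschitz. The recent examples in \cite{LRT,CLN} show how irregular the end-point map can be for specially designed structures. Here we deal with the generic case of lowest dimension. We do not treat large spheres, exceptional centers, or $n\ge5$.

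The idea of the proof is as follows. A minimizer ending near $\gamma(T)$ stays very close to a singular curve, except in two boundary layers, where it follows the separatrix of a pendulum. To leading order the sphere is then given by an optimal allocation of length between the two layers. We solve this problem in Section~\ref{sec:model}. In Section~\ref{sec:ext} we construct the relevant extremals, using standard tools of singular perturbation theory: Fenichel's normal form, Deng's lemma, and a Melnikov integral. In Section~\ref{sec:min} we prove that there are no other minimizers. In Section~\ref{sec:crease} we find the singular set of the sphere. One part of it is invisible at leading order and is responsible for the exponent $5/2$. The two theorems are proved in Section~\ref{sec:class}.

\section{Adapted coordinates and the model singularity}\label{sec:model}

We fix $T>0$ so small that the ball of radius $2T$ is a compact subset of the chart \eqref{eq:nf}, that $\gamma|_{[0,2T]}$ is the unique minimizer between its end-points, and that $\dot a\ne0$ on $[0,2T]$. All constructions below are uniform with respect to small changes of $T$. We treat $n=3$ and $n=4$ together. When $n=3$, the quantities $\zeta,z_1,B,\nu_1,m$ are to be set equal to $0$.

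\subsection{Adapted coordinates}\label{sec:coord}

For small $m\in\R$, the coordinates
\[
(\tilde x,y,\tilde\zeta,\tilde z)=(x-m,\ y,\ \zeta-my,\ z-2m\zeta+m^2y)
\]
again put $\Delta$ in the form \eqref{eq:nf}. Freezing the coefficients of $g$ at $\tilde\zeta=\tilde z=0$, we get a Riemannian metric on the $(\tilde x,y)$-plane. Let $(r,s)$ be its Fermi coordinates along $\tilde x=0$: $r$ is the signed distance from this line, and $s$ is the arc-length on it, measured from $y=0$. Subtracting from $\tilde\zeta$ and $\tilde z$ functions of $(r,s)$ of order $r^2$ and $r^3$, respectively, we obtain coordinates $(r,s,z_1,z_2)$ in which
\be\label{eq:chart}
\begin{gathered}
\Delta=\{dz_1=B\,ds,\ dz_2=A\,ds\},\\
B=br+O(r^2),\qquad A=ar^2+a_3r^3+O(r^4),\\
g=dr^2+(1-kr)^2ds^2+O(r^2+|z_1|+|z_2|).
\end{gathered}
\ee
We call this the \emph{chart $m$}. It depends smoothly on $m$. The functions $A,B$ depend on $(r,s,m)$, and $a>0$, $b>0$, $a_3$, $k$ depend on $(s,m)$. For $m=0$ the curve $\gamma$ is the $s$-axis and $a$ is the function of the introduction. We let
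\be\label{eq:chi}
\chi(s)=a_3(s)+k(s)a(s),
\ee
and we denote by $k_1(s)$ the $z_1$-derivative, on the axis, of the norm of the horizontal lift of $\partial_s$.

By the equations \eqref{eq:ham} below, an arc of $\gamma$ is normal if and only if $k-\nu_1b\equiv0$ on it for a solution of $\dot\nu_1=-k_1$. So (H2) follows from $k(0)\neq0$ if $n=3$, and from $\frac{d}{ds}(k/b)+k_1\ne0$ at $s=0$ if $n=4$. These conditions, (H1), and (H3) ask that certain analytic functions of a finite jet of $g$ do not vanish. None of these functions is identically zero, as the metrics $(1+y)dx^2+dy^2$, $dx^2+(1-x)^2dy^2$, and $dx^2+(1-xy)^2dy^2$ show. Hence the assumptions are generic.

When $n=4$, a \emph{configuration} is a pair $(q_0,q)$ with $q$ near $\gamma(T)$. By the implicit function theorem there is a unique small $m=m(q)$ such that $z_1(q)=z_1(q_0)$ in the chart $m$. When $n=3$ it is convenient to let the initial point move as well: a configuration is a pair made of a point $(r,s,z_2)=(r,0,0)$ near $q_0$ and of a point $q$ near $\gamma(T)$. In both cases, for a curve joining the two points, we consider in the chart $m(q)$ the four numbers
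\[
r(0),\qquad r(T),\qquad S=T-\big(s(T)-s(0)\big),\qquad Z=z_2(T)-z_2(0).
\]
They are smooth coordinates on the space of configurations, centered at $(q_0,\gamma(T))$. We call \emph{heavy} the end of $[0,T]$ where $a$ has its maximum $\overline a$, and \emph{light} the other end, where $a$ has its minimum $\underline a$. Thus $\kappa^2=\overline a/\underline a$. We denote by $\xi$ the value of $r$ at the heavy end, and by $\eta$ its value at the light end.

Let $d(\xi,\eta,S,Z)$ be the distance between the two points. The Engel ball is $\{d\le T\}$, and the Martinet ball is the section $r(0)=0$ of this set. Configurations joined by a singular curve satisfy $\xi=\eta=Z=0$. All the other ones have only normal minimizers, and these are regular points of the end-point map.

\subsection{The model}

For $\sigma>0$ let
\[
R(\xi,\sigma)=\frac{\sigma^2+\xi^2}{2\sigma},\qquad
f(\xi,\sigma)=\frac{\xi^4}{8\sigma}-\frac{\sigma\xi^2}{4}-\frac{\sigma^3}{24}
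=\frac{R^2\sigma}{2}-R\sigma^2+\frac{\sigma^3}{3},
\]
and let $f(0,0)=0$ and $f(\xi,0)=\infty$ for $\xi\ne0$. We have $\partial_\sigma f=-R^2/2$ and $R\ge\sigma/2$. Hence for $\rho>0$
\be\label{eq:merge}
f(\xi,\sigma+\rho)\le f(\xi,\sigma)-\rho^3/24,\qquad\text{with equality only if }\xi=\sigma=0.
\ee
For $S>0$, our model is the function, homogeneous of degree $3$,
\be\label{eq:Phi}
\Phi(\xi,\eta,S)=\min\big\{\kappa^2f(\xi,\sigma)+f(\eta,\rho)\mid \sigma,\rho\ge0,\ \sigma+\rho=S\big\}.
\ee
Let $L_1=2/\sqrt{\overline a}$, $L_2=2/\sqrt{\underline a}$, and
\[
\Psi(\alpha,\beta)=\big(L_1\sin\alpha,\ L_2\sin\beta,\ L_1(1-\cos\alpha)+L_2(1-\cos\beta)\big).
\]
A minimizer with $\sigma,\rho>0$ satisfies $\kappa R(\xi,\sigma)=R(\eta,\rho)$. It follows that every minimizer can be written as
\be\label{eq:param}
(\xi,\eta,S)=\e\Psi(\alpha,\beta),\quad \sigma=\e L_1(1-\cos\alpha),\quad\rho=\e L_2(1-\cos\beta),
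\ee
with $\e>0$ and $\alpha,\beta\in[-\pi,\pi]$. These parameters are unique, except for the choice between $\pi$ and $-\pi$. We say that the minimizer is \emph{nondegenerate} if $(\e,\alpha,\beta)\mapsto\e\Psi(\alpha,\beta)$ has nonzero Jacobian at the corresponding point.

Let $\sigma_*=(\kappa+2)/(3\kappa+3)$ and $\rho_*=1-\sigma_*$. In $\{S>0\}$ we define the cones
\begin{align*}
K_1&=\Big\{\frac{\eta^2}{\rho_*}-\frac{\kappa\xi^2}{\sigma_*}=\frac{\kappa-1}{3}S^2,\quad \kappa\xi^2\le(\kappa+1)\sigma_*^3S^2\Big\},\\
K_2&=\Big\{\xi=0,\quad \frac{\eta^2}{\rho_*}\le\frac{\kappa-1}{3}S^2\Big\}.
\end{align*}
We call \emph{edges} the four boundary rays of $K_1$, and \emph{triple rays} the two rays of $K_1\cap K_2$.

\begin{lemma}\label{lem:model}
The following statements hold.
\begin{itemize}
\item[(i)] Problem \eqref{eq:Phi} has one minimizer outside $K_1$ and on the edges. At the other points of $K_1$ it has two, and they give different values of $\partial_\xi f(\eta,\rho)$.
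\item[(ii)] Minimizers are nondegenerate, except on the edges.
\item[(iii)] A minimizer with $|\alpha|=\pi$ exists exactly on $K_2$. No minimizer has $|\beta|=\pi$.
\item[(iv)] The cones $K_1$ corresponding to different values of $\kappa$ are not linearly equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=1$, $\rho=1-\sigma$, and let $F(\sigma)$ be the function to be minimized. Its derivative is a positive multiple of the cubic
\[
P(\sigma)=\sigma(\rho^2+\eta^2)-\kappa\rho(\sigma^2+\xi^2)=(\kappa+1)\big((\sigma-\sigma_*)^3+U(\sigma-\sigma_*)+V\big),
\]
where $U$ and $V$ are independent affine functions of $(\xi^2,\eta^2)$. The real roots of $P$ lie in $[0,1]$, and every minimizer, also at the boundary, is a root.

Put $q=\kappa\sigma^2+\rho^2$ and $D=(q+\kappa\xi^2+\eta^2)/2$. At a root we have $2D\sigma=\kappa(\sigma^2+\xi^2)$ and $2D\rho=\rho^2+\eta^2$. By the second formula for $f$, at a root $F$ agrees with the polynomial
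\[
\widehat F=\tfrac12D^2-Dq+\tfrac13(\kappa^2\sigma^3+\rho^3).
\]
Differentiating in $\sigma$ we find $\widehat F'=-\frac12(\kappa\sigma-\rho)P'$. Thus the quartic $\widehat F+\frac12(\kappa\sigma-\rho)P$ has derivative $\frac12(\kappa+1)P$, and it agrees with $F$ at the roots of $P$. So it has the same minimizers as $F$. There are two of them if $V=0$ and $U<0$. Otherwise there is one, which is the smallest root if $V>0$ and the largest if $V<0$. It is a simple root unless $U=V=0$.

The equation $V=0$ is the equation of $K_1$. Along it $U$ increases with $\xi^2$, and it vanishes at $\kappa\xi^2=(\kappa+1)\sigma_*^3$, $\eta^2=(\kappa+1)\rho_*^3$. On $K_1$ we have $\eta\neq0$, so that $\partial_\xi f(\eta,\rho)=\eta(\eta^2-\rho^2)/(2\rho)$ has nonzero $\rho$-derivative. This proves (i).

If $\xi=0$ the smallest root is $0$. If $\eta=0$ we have $V<0$ and the largest root is $1$. This proves (iii).

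The Jacobian of $\e\Psi$ is a nonzero multiple of
\[
L_2\cos\alpha\,(1-\cos\beta)+L_1\cos\beta\,(1-\cos\alpha).
\]
This is not zero if exactly one of $\alpha,\beta$ vanishes. If neither does, it is a nonzero multiple of $F''(\sigma)$. This proves (ii).

Finally, $K_1\cap\{S=1\}$ consists of two arcs of a hyperbola, $\eta=\pm\eta_0\cosh t$, $\xi=\xi_0\sinh t$, $|t|\le t_*$, where $\cosh^2t_*=(2\kappa+1)^2/(3\kappa^2-3)$. In a projective parameter on the conic, the arcs are $\pm[e^{-t_*},e^{t_*}]$. The cross-ratio of their ends is $1/\cosh^2t_*\in(0,1)$, which is strictly increasing in $\kappa$. This proves (iv).
\end{proof}

\section{Normal extremals near the singular curve}\label{sec:ext}

\subsection{A slow-fast system}

Consider a normal extremal parameterized by arc-length. We write its covector as $\lambda=p_rdr+p_sds-\nu_1dz_1-\nu_2dz_2$, and its velocity as $\cos\theta\,e_1+\sin\theta\,e_2$. Here $e_1,e_2$ are obtained by orthonormalizing the horizontal lifts of $\partial_s,\partial_r$. We have $\dot\theta=-\langle\lambda,[e_2,e_1]\rangle$. So, with $\mathsf e=r^2+|z_1|+|z_2|$, Hamilton's equations read
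\be\label{eq:ham}
\begin{gathered}
\dot r=\sin\theta+O(\mathsf e),\qquad \dot s=\frac{\cos\theta}{1-kr}+O(\mathsf e),\qquad \dot\nu_1,\dot\nu_2=O(1),\\
\dot\theta=(\nu_1\partial_rB+\nu_2\partial_rA)\big(1+kr+O(\mathsf e)\big)-k\cos\theta+O(|r|+\mathsf e).
\end{gathered}
\ee
On the axis, for $\theta=0$, we have $\dot\nu_1=-k_1$.

The relevant covectors are large and close in direction to $\pm dz$. We choose the chart $m$ so that $\nu_1(0)=0$, and we define $\e>0$ by $|\nu_2(0)|=1/(2\e^2)$. We let
\[
t=\e\tau,\quad r=\e W,\quad z_i=\e\hat z_i,\quad\nu_2=h/(2\e^2),\quad c=(s,\hat z_1,\hat z_2,\nu_1,h,m).
\]
A prime now denotes the derivative in the fast time $\tau$. We obtain a system that is smooth up to $\e=0$:
\be\label{eq:fast}
\begin{aligned}
W'&=\sin\theta+\e\,O(\e+|\hat z|),\\
\theta'&=haW+\e\big[h(\tfrac32a_3+ka)W^2+\nu_1b-k\cos\theta\big]+\e\,O(\e+|\hat z|),\\
c'&=O(\e),\qquad h'=O(\e^3).
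\end{aligned}
\ee
In the rest of this section $h(0)=1$. For both $n=3$ and $n=4$, the initial conditions take the form
\be\label{eq:init}
c(0)=c^{\rm in}(W(0),\e),\qquad c^{\rm in}\text{ smooth},\quad c^{\rm in}(W,0)=(0,0,0,0,1,0).
\ee

For $\e=0$, \eqref{eq:fast} is a pendulum with energy $I=1-\cos\theta-haW^2/2$ and with a saddle at $W=0$, $\theta=0$ modulo $2\pi$. For $h=1$ its two separatrix loops are
\be\label{eq:sep}
W=L\sin\alpha,\quad\theta=2\alpha,\quad\alpha'=\sqrt a\,\sin\alpha,\qquad L=2/\sqrt a,\quad0<|\alpha|<\pi.
\ee
Along the arc going from the saddle to the point with angle $\alpha$, we have
\be\label{eq:layer}
\int(1-\cos\theta)\,d\tau=L(1-\cos\alpha),\quad\int W^2\cos\theta\,d\tau=f\big(L\sin\alpha,L(1-\cos\alpha)\big).
\ee
Along the full loop with $W>0$, we have
\be\label{eq:odd}
\int W\cos\theta\,d\tau=0,\qquad\int W\cos^2\theta\,d\tau=\frac{\pi}{a},\qquad\int W^3\cos\theta\,d\tau=-\frac{2\pi}{a^2}.
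\ee

We use two classical results, for $c$ in a compact set with $h$ near $1$. The integer $N$ can be taken as large as we wish, and we do not keep track of the loss of finitely many derivatives.

\begin{itemize}
\item[(F1)] \emph{Fenichel's normal form} \cite{Fen,Jones}. Near the saddle there are coordinates $(u,v,\hat c)$, of class $C^N$ also in $\e$, in which
\[
u'=\Lambda_1u,\qquad v'=-\Lambda_2v,\qquad\hat c'=\e\big(G_0(\hat c,\e)+uv\,G_1\big).
\]
Here $\Lambda_1,\Lambda_2,G_0,G_1$ are of class $C^N$, $\Lambda_i=\sqrt{ha}+O(|u|+|v|+\e)$, and $\hat c=c+O(\e)$. Moreover $\sqrt{ha}\,W=u+v$ and $\theta=u-v$, up to $O(u^2+v^2+\e)$. We fix a small box $\mc N=\{|u|,|v|\le\delta\}$.

\item[(F2)] \emph{Deng's lemma} \cite{Deng,Sch}. Given $\tau_1>0$, $|v^0|,|u^1|\le\delta$, and $c^0$, there is a unique solution in $\mc N$ with $v(0)=v^0$, $u(\tau_1)=u^1$, and $\hat c(0)=c^0$. Consider $u(0)$, $v(\tau_1)$, and the difference between $\hat c(\tau_1)$ and the solution of $\hat c'=\e G_0$ starting from $c^0$. These quantities, and their derivatives up to order $N$ in $(\tau_1,v^0,u^1,c^0,\e)$, are $O(e^{-\mu\tau_1})$ for some $\mu>0$.
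\end{itemize}

We say that a sequence of extremals of length $T$, with $\e\to0$, is \emph{tame} if $\sup|I|\to0$ and the number of its excursions out of $\mc N$ is bounded. Up to a subsequence, it then has the following \emph{itinerary}. At each end there is a \emph{layer}, converging in fast time to an arc of separatrix. We denote by $\alpha,\beta\in(-\pi,\pi)$ the angles of these arcs at the heavy and at the light end, reversing time at $t=0$. The angle is $0$ if the arc reduces to the saddle. In addition there are finitely many \emph{free loops}, that is, full excursions whose fast distance from both ends tends to infinity. We denote by $t_j\in[0,T]$ their limit times.

A regular extremal defines a covector on the space of configurations, namely the first variation of the length. We still denote it by $\lambda$. We call \emph{slope} the gradient of the linear function $Z=Z(\xi,\eta,S)$ whose graph is $\ker\lambda$.

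\begin{lemma}\label{lem:tame}
Along a tame sequence, letting $\sigma=L_1(1-\cos\alpha)$, $\rho=L_2(1-\cos\beta)$, and $\rho_j=4/\sqrt{a(t_j)}$, we have
\be\label{eq:limits}
\begin{aligned}
(\xi,\eta,S)/\e&\to\Psi(\alpha,\beta)+\big(0,0,\textstyle\sum_j\rho_j\big),\\
Z/\e^3&\to\overline a\,f(L_1\sin\alpha,\sigma)+\underline a\,f(L_2\sin\beta,\rho)-\textstyle\sum_ja(t_j)\rho_j^3/24 .
\end{aligned}
\ee
Moreover, up to an error $O(\e+|I(0)|+|I(T)|)$ in the last three coefficients,
\be\label{eq:cov}
\lambda=-\nu_2(T)\,dZ-dS+\sin\theta(T)\,dr(T)-\sin\theta(0)\,dr(0).
\ee
\end{lemma}

\begin{proof}
Since $W$ is bounded, $c$ stays in a compact set. In $\mc N$, $|W|+|\theta|$ is bounded by $O(\e)$ plus two exponentials decaying away from the entry and exit times. Hence $\int(|W|+|\theta|)\,d\tau=O(1)$, and so $\int|r|\,dt$, $z_1$, $z_2$, and $m(q)-m$ are $O(\e^2)$. Passing to the chart $m(q)$ changes $(\xi,\eta,S)$ by $O(\e^2)$ and $Z$ by $O(\e^4)$, and it keeps $\nu_1$ bounded. We have $S=\int(1-\dot s)\,dt$ and $Z=\int A\dot s\,dt$, so \eqref{eq:limits} follows from \eqref{eq:layer}.

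In the moving chart $m(q)$, the first variation of the length is
\[
\big[p_rdr+p_sds-\nu_1dz_1-\nu_2dz_2\big]_0^T-dm\int_0^T\partial_mH\,dt,
\]
where $H$ is the Hamiltonian. Since \eqref{eq:chart} holds for every $m$, we have $\partial_mH=O(|r|+\mathsf e+\nu_2r^2)$, and the integral is $O(\e)$. Further, $p_r=\sin\theta+O(\e^2)$ and $p_s=\cos\theta+\nu_2A+O(\e)=1-I+O(\e)$. Finally, $z_1(T)=z_1(0)$, $dz_i(0)=O(\e)\,dm$, and $\nu_i(T)-\nu_i(0)=O(1)$. This gives \eqref{eq:cov}.
\end{proof}

\subsection{The families of extremals}

In the next proposition, $a$ and $\dot a$ in the formula
\[
E_0=\frac{4|\dot a|}{3a^{3/2}}>0
\]
are evaluated at the heavy end.

\begin{prop}\label{prop:fam}
Fix $\alpha_0<\pi$.
\begin{itemize}
\item[(i)] There is a family of extremals of length $T$, parameterized by small $\e>0$ and $|\alpha|,|\beta|\le\alpha_0$, with the following properties. It eventually contains every tame sequence without free loops whose angles are in $(-\alpha_0,\alpha_0)$. The functions $(\xi,\eta,S)/\e$ and $Z/\e^3$, and the slope divided by $\e^2$, are $C^N$ up to $\e=0$, where they take the values given by Lemma~\ref{lem:tame}. At $\e=\alpha=\beta=0$ we have $\partial_\e(S/\e)<0$.

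\item[(ii)] For each sign $\pm$ there is a family parameterized by small $\e>0$, by the small value $W$ of $r/\e$ at the heavy end, and by $|\beta|\le\alpha_0$. It eventually contains every tame sequence with $\alpha=0$, $|\beta|<\alpha_0$, and exactly one free loop, which has sign $\pm$ and tends to the heavy end. We have
\be\label{eq:logfam}
(\xi,\eta,S)/\e=\big(W,\ L_2\sin\beta,\ 2L_1+L_2(1-\cos\beta)\big)+O(W^2+\e|\log\e|),
\ee
and the derivatives of the error in $\log\e$, $W$, and $\beta$ tend to $0$ as $(\e,W)\to0$. The $\xi$-component of the slope is
\be\label{eq:slope}
\mp2\e^2\big(\overline aW^2+2\e E_0\big)^{1/2}(1+o(1)),\qquad(\e,W)\to0.
\ee
\end{itemize}
\end{prop}

\begin{proof}
(i) Fix $\tau_0$ so large that the arcs with angle at most $\alpha_0$ enter the interior of $\mc N$ within fast time $\tau_0$. We apply (F2) on the time interval $[\e\tau_0,T-\e\tau_0]$, and we prolong the solution to $[0,T]$. The errors in (F2) are flat in $\e$. So the two end states are $C^N$ functions of $(\e,v^0,u^1,c^0)$ up to $\e=0$. At $\e=0$ we have $c(0)=c^0$, and thus \eqref{eq:init} determines $c^0$ by the implicit function theorem. At $\e=0$ the data $v^0,u^1$ parameterize the two separatrix arcs, and we replace them by the angles. The uniqueness in (F2) gives the first claim. The second one follows from Lemma~\ref{lem:tame} and Taylor's formula.

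For $\alpha=\beta=0$ the orbit lies on $\{u=v=0\}$ up to a flat error. There $W=O(\e)$, and $\theta,\dot\theta=O(\e^2)$. By \eqref{eq:ham}, in the chart $m(q)$ we have $r=\e^2(k-\nu_1b)/a+o(\e^2)$ and $\dot\nu_1=-k_1+o(1)$. We integrate by parts, using $\dot z_1=br+o(\e^2)$ and $z_1(0)=z_1(T)=O(\e^4)$:
\[
S=\int_0^T(-kr+k_1z_1)\,dt+o(\e^2)=-\e^2\int_0^T\frac{(k-\nu_1b)^2}{a}\,dt+o(\e^2).
\]
The limit of the last integral is positive by (H2).

(ii) We describe the passage at the heavy end when this is $t=T$. If it is $t=0$, the same computation applies with time reversed.

\emph{The energy after the loop.} At $\e=0$ the energy vanishes on $uv=0$. So $I=uv\,\mathsf n(u,v,c)$, with $\mathsf n=-2$ at the saddle. For $\e>0$ we define $E$ by $\e E=uv\,\mathsf n(u,v,\hat c)$. Then $\e E-I=\e\,O(|u|+|v|+\e)$. The derivative of $\e E$ along the flow vanishes both for $uv=0$ and for $\e=0$. Hence $E'=\e E\,G_2$ with $G_2$ of class $C^N$, that is, $E$ is a slow variable.

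We apply (F2) with $u^1=\pm\delta$ at an exit time $t_+$ near $T$. At the exit, $E$ is flat in $\e$. After a bounded fast time the orbit enters $\mc N$ again through $v=\pm\delta$. There $(\hat c,t,E)$ is a $C^N$ function of the data. By \eqref{eq:fast},
\[
I'=\e\sin\theta\big[h(\tfrac32a_3+ka)W^2+\nu_1b-k\cos\theta\big]-\tfrac12\e\,h\,\dot a\,W^2\cos\theta+\e\,O(\e+|\hat z|).
\]
On the separatrix, $\cos\theta$ is a function of $W$ and $\sin\theta=W'$. So the first term has zero integral along the loop. By \eqref{eq:layer}, the second term has integral $\e E_0$. The limit of $E$ at the entry does not depend on $\delta$, because $E$ is slow. Letting $\delta\to0$, we see that this limit is $E_0$.

\emph{The last passage.} Since $E>0$, we now have $uv<0$ and $|uv|\asymp\e$. So the passage through $\mc N$ takes fast time $O(|\log\e|)$, and
\[
|u|+|v|\asymp\varrho:=(W^2+\e)^{1/2}.
\]
We take $l=\log(\delta/|v|)$ as the independent variable. The slow variables $Y=(\hat c,t,E)$ satisfy $dY/dl=\e\,G_3(u,v,Y,\e)$, with $G_3$ of class $C^N$ and with $u$ determined by $uv\,\mathsf n=\e E$. Let $\mc D$ be any of the operators $\partial_Y$, $\e\partial_\e$, $\partial_l$. Then $\mc Du=O(|u|)$. By Gronwall's lemma, the increment of $Y$ from the entry is $O(\e|\log\e|)$, together with its derivatives in the entry data and in $\log\e$.

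Because $uv<0$, we have $|\partial_lW|\asymp\varrho$, while $\mc DW=O(\varrho)$. So $W$ is monotone, it crosses $0$, and it can replace $l$. The previous estimates persist, and $\partial_WY=O(\e/\varrho)=O(\sqrt\e)$. Therefore the conditions \eqref{eq:init}, together with the condition that the given value $W$ is reached at the heavy end, are a $C^1$-small perturbation of the equations $c^0=c^{\rm in}$, $t_+=T$. They determine the data uniquely. The derivatives of these data in $\log\e$, $W$, and $\beta$ tend to zero.

It remains to estimate $S/\e=\int(1-\dot s)\,d\tau$. Up to the entry in $\mc N$, this integral is a $C^N$ function of the data. In the last passage the integrand is $O(u^2+v^2+\e)$, and so are its $\mc D$-derivatives. Fix a small $\delta_1$ and let $|W|\ll\delta_1$. The part of the integral after $|v|=\delta_1$, and its derivatives in $\log\e$, $W$, and $\beta$, are then $O(\delta_1+\e|\log\e|)$. The part before is $C^N$, and $\delta_1$ is arbitrary. This gives the claim on the derivatives. Comparing the integrand with its value at $u=\e=0$, we find the value $2L_1$ of the full loop, with an error $O(\varrho^2+\e|\log\e|)$. The change from the chart $m$ to the chart $m(q)$ adds to $(\xi,\eta,S)/\e$ a smooth multiple of $\hat z_1(T)-\hat z_1(0)$, which obeys the same bounds. This proves \eqref{eq:logfam}.

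Finally, at the heavy end $I=\e E_0+o(\varrho^2)$, and $\theta$ has the sign of $-v$. So \eqref{eq:slope} follows from \eqref{eq:cov}.
\end{proof}

\section{Length-minimizers near the singular curve}\label{sec:min}

\begin{lemma}\label{lem:index}
Consider a sequence of nonsingular length-minimizers whose configurations tend to $0$. Then $\e\to0$, eventually $h(0)=1$, and the sequence is tame.
\end{lemma}

\begin{proof}
The curves converge uniformly to $\gamma$, by the uniqueness of the minimizer. Since the lengths also converge, $\theta\to0$ in measure. By (H2) no subsequence of the covectors is bounded. After normalization they converge to an adjoint curve of $\gamma$, that is, to $\pm dz$. Hence $m\to0$ and $\e\to0$. By \eqref{eq:ham} we have, uniformly on $[0,T]$,
\[
W'=\sin\theta+o(1),\qquad\theta'=haW(1+o(1))+o(1),\qquad h=\pm1+o(1).
\]
Around any sequence of times at which $W$ is bounded, a subsequence converges in fast time to an orbit of the pendulum. This orbit is defined on a line or on a half-line. We call \emph{unstable window} a compact interval in the interior of its domain on which the form
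\[
Q(\mathsf v)=\int\big(\mathsf v'^2+(ha\cos\theta-\theta'^2)\mathsf v^2\big)\,d\tau
\]
is negative for some test function $\mathsf v$.

We claim that there cannot be three disjoint unstable windows. A horizontal curve is determined by its projection onto the $(r,s)$-plane. Our minimizer is a regular solution of a problem for planar curves with at most two constraints, namely the values of $z_1(T)$ and $z_2(T)$. So the Hessian of
\[
\mathrm{length}+\nu_1(T)z_1(T)+\nu_2(T)z_2(T)
\]
has index at most $2$ on planar variations with fixed ends. Take normal variations $\e\mathsf v_i(\tau)$ supported in the windows. They change $z_1,z_2$ by $O(\e^2)$, both to the first and to the second order. Thus the term with $\nu_1$, and the dependence of the metric on $z_1,z_2$, contribute $O(\e^2)$. After division by $\e$, the Hessian converges to the one of the Euclidean length plus $\frac12ha\int W^2ds$, which is $\sum_iQ(\mathsf v_i)$. The claim follows.

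The function $\sin\theta$ solves the Jacobi equation of $Q$. On a nonconstant periodic orbit it has infinitely many zeros. So such an orbit has infinitely many unstable windows. The same holds at an elliptic equilibrium, where $Q=\int(\mathsf v'^2-a\mathsf v^2)\,d\tau$. On a separatrix loop, $\sin\theta$ changes sign and decays exponentially at both ends. So a free loop has an unstable window.

There are intervals of fast length $1$ on which $\theta\to0$ in measure. By the equation for $\theta'$, on these intervals $W\to0$. So $(0,0)$ is a limit orbit. It cannot be elliptic, and thus $h(0)=1$. On the same intervals $I\to0$. If $\sup|I|$ did not tend to $0$, by continuity $|I|$ would take a fixed small positive value at some times. This would give a periodic limit orbit. Hence $\sup|I|\to0$, and there are at most two free loops.
\end{proof}

\begin{prop}\label{prop:graph}
Near $0$ we have $\{d\le T\}=\{Z\ge\varphi(\xi,\eta,S)\}$, and $\{d=T\}$ is the graph of $\varphi$. The function $\varphi$ is Lipschitz, and $\nabla\varphi\to0$ at the origin. Moreover:
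\begin{itemize}
\item[(i)] There is $c_0>0$ such that over $\{S\le c_0|(\xi,\eta)|\}\setminus\{0\}$ the minimizer is unique and $\varphi$ is $C^1$.
\item[(ii)] Consider minimizers of length $T$ with $S\downarrow0$ and $(\xi,\eta,S)/S\to e$. Then $Z/S^3\to\underline a\,\Phi(e)$. Up to a subsequence, they select a minimizer \eqref{eq:param} of the model at $e$, in the following sense. If $|\alpha|<\pi$, they lie in the family of Proposition~\ref{prop:fam}(i). If $|\alpha|=\pi$, they lie in one of the two families of Proposition~\ref{prop:fam}(ii), with $W\to0$. In both cases $\e/S$ and the angles converge to those of the model.
\end{itemize}
\end{prop}

\begin{proof}
At a configuration with a regular minimizer, $d$ is touched from above by a smooth function with differential $\lambda$. By Lemma~\ref{lem:index}, near $0$ we have $\langle\lambda,\partial_Z\rangle<0$. Each line parallel to the $Z$-axis contains at most one singular configuration. So the continuous function $d$ is strictly decreasing in $Z$, and this defines a continuous $\varphi$. At each point other than $0$, $\varphi$ is touched from above by a smooth function whose gradient is the slope of a minimizer. This slope is $O(\e^2)$ by \eqref{eq:cov}, and the first claims follow.

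(i) By \eqref{eq:limits}, if $c_0$ is small then a minimizer over this region has no free loop, and its angles are $O(c_0)$. So it is in the family of Proposition~\ref{prop:fam}(i). For small angles we can take $w=(\xi,\eta)/\e$ as a parameter. Then
\be\label{eq:small}
S=\e\Sigma_0(w)+\e^2\Sigma_1(w,\e),\qquad\Sigma_0=\sum_{i=1}^2\Big(L_i-\sqrt{L_i^2-w_i^2}\Big),\quad\Sigma_1(0,0)<0.
\ee
For fixed $(\xi,\eta)$, the admissible values of $\e$ form an interval. On it
\[
\frac{dS}{d\e}=\Sigma_0-w\cdot\nabla\Sigma_0+2\e\Sigma_1+O(\e|w|+\e^2)<0 .
\]
So this part of the family projects injectively and with full rank, and (i) follows.

(ii) If the itinerary had no free loop and $\alpha=\beta=0$, then \eqref{eq:small} would give $S\le o(|(\xi,\eta)|)$. This is not the case, and so $\e\asymp S$ by \eqref{eq:limits}. Therefore the functions $t^{-3}\varphi(t\,\cdot)$ are uniformly Lipschitz on compact subsets of $\{S>0\}$, for small $t>0$.

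The extremals of Proposition~\ref{prop:fam}(i) end in the ball. By \eqref{eq:param} and \eqref{eq:limits}, we get $\limsup_{t\to0}t^{-3}\varphi(t\,\cdot)\le\underline a\,\Phi$ at the points with $\xi\eta\ne0$. By the Lipschitz bound, this holds on all of $\{S>0\}$.

On the other hand, by \eqref{eq:merge} we can merge the free loops, one at a time, into the layer at the heavy end without increasing the value in \eqref{eq:limits}. So this value is at least that of the model. Equality must then hold. If there is no free loop, the two layers form a minimizer of \eqref{eq:Phi}. Otherwise, by the equality case in \eqref{eq:merge}, there is exactly one loop, the layer at the heavy end is trivial, and $a(t_1)=\overline a$. Since $a$ is strictly monotone, the loop tends to the heavy end. It gives a minimizer of \eqref{eq:Phi} with $|\alpha|=\pi$.
\end{proof}

\section{The singular set of the sphere}\label{sec:crease}

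We now describe $\varphi$ in $\{S>0\}$. By a neighborhood of a ray we mean the intersection of a thin conic neighborhood with a small ball.

Consider a nondegenerate minimizer of the model along a ray. By Proposition~\ref{prop:fam} and the inverse function theorem, the corresponding part of a family is the graph of a $C^1$ function over a neighborhood of the ray. We call this function a \emph{branch}. Its gradient is the slope, because all the curves of the family have length $T$. A minimizer with $|\alpha|=\pi$ gives two branches, $\varphi_+$ and $\varphi_-$.

Every branch is at least $\varphi$. By Proposition~\ref{prop:graph}(ii), near the ray every minimizer lies on one of these branches. So $\varphi$ is their minimum. By Lemma~\ref{lem:model}, we have the following cases.
\begin{itemize}
\item[(a)] Near a ray outside $K_1\cup K_2$ there is one branch.
\item[(b)] Near a ray of $K_1$ that is neither an edge nor triple, there are two branches. Their $\eta$-derivatives differ by a quantity of order $S^2$.
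\item[(c)] Near a ray of $K_2$ that is not triple, $\varphi=\min\{\varphi_+,\varphi_-\}$.
\item[(d)] Near a triple ray, $\varphi=\min\{\varphi_+,\varphi_-,\varphi_0\}$, where $\varphi_0$ is a branch with $\alpha$ near $0$, and $|\partial_\eta(\varphi_0-\varphi_\pm)|\asymp S^2$.
\end{itemize}
The next two lemmas deal with the edges and with the competition between $\varphi_+$ and $\varphi_-$.

\begin{lemma}\label{lem:edge}
Near an edge there are functions $C$ and $\Theta$ of $(\xi/S,S)$, of class $C^1$ up to $S=0$, with $\partial_1\Theta\ne0$, and with the following property. The minimizer is unique, and $\varphi$ is $C^1$, outside the surface $\{\eta=SC,\ \Theta>0\}$. On this surface there are two minimizers, and $\partial_\eta\varphi$ has the jump $2S^2\sqrt\Theta$. For $S=0$ the functions $C$ and $\Theta$ are those of $\underline a\,\Phi$.
\end{lemma}

\begin{proof}
All minimizers lie in the family of Proposition~\ref{prop:fam}(i). Let $x_1=\xi/S$, $x_2=\eta/S$, and let $S^2p$ be the $\eta$-component of the slope.

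For $S=0$ the family is the surface $t^3+Ut+V=0$, with $t=\sigma-\sigma_*$, in the proof of Lemma~\ref{lem:model}. Near the edge $(U,V)$ are coordinates, $\partial_\eta V\ne0$, and $p=\underline a\,\partial_\xi f(\eta,\rho)$ has nonzero derivative in $t$. So $(p,x_1,S)$ are coordinates on the family. We can write $x_2=\Xi(p,x_1,S)$ with $\Xi$ of class $C^N$, and at the edge
\[
\Xi_p=\Xi_{pp}=0,\qquad\Xi_{ppp}<0,\qquad\Xi_{px_1}\ne0 .
\]
For fixed $(x_1,S)$ we have $d(Z/S^3)=p\,dx_2$. So, up to a function of $(x_1,S)$, the values of $Z/S^3$ over a given point are the critical values of $p\mapsto px_2-\int\Xi\,dp$. This function has positive fourth derivative. Its minimum is attained at two points $\bar p\pm\omega$, $\omega>0$, exactly when $\Xi(\bar p+\omega)$, $\Xi(\bar p-\omega)$, and the mean of $\Xi$ between these points all equal $x_2$. Otherwise it is attained once.

After division by $\omega$ and by $\omega^2$, the two equations for $(\bar p,\omega)$ become
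\[
\Xi_p(\bar p)+\tfrac16\omega^2\Xi_{ppp}(\bar p)+O(\omega^4)=0,\qquad\Xi_{pp}(\bar p)+O(\omega^2)=0.
\]
They are even in $\omega$, hence of class $C^1$ in $\omega^2$. The implicit function theorem gives $\bar p$ and $\omega^2=\Theta$ as $C^1$ functions of $(x_1,S)$, with $\partial_1\Theta\neq0$. The common value of $x_2$ is $C$. Where the minimum is attained once, the slope is continuous.
\end{proof}

\begin{lemma}\label{lem:second}
In a neighborhood of $K_2$, the set $\{\varphi_+=\varphi_-\}$ is a $C^1$ graph $\xi=c(\eta,S)$, with $c=o(S)$ and $\nabla c=o(1)$. We have $\varphi_+<\varphi_-$ for $\xi>c$. Moreover:
\begin{itemize}
\item[(i)] At the points with $\xi=0$ where $\varphi$ equals $\varphi_+$ or $\varphi_-$, we have
\be\label{eq:D}
\varphi_+-\varphi_-=(D+o(1))\e^4,\qquad D=-4\pi\chi/a^2,
\ee
where $\chi$ and $a$ are evaluated at the heavy end.
\item[(ii)] On the set $\{\varphi=\varphi_+=\varphi_-\}$, the jump of $\partial_\xi\varphi$ is $(\Gamma+o(1))R^{5/2}$. Here $\Gamma>0$ is a constant, and $R=R(\eta,S)$ is the value of $\e L_2$ for the model minimizer with $|\alpha|=\pi$.
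\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:slope}, $\varphi_+-\varphi_-$ is strictly decreasing in $\xi$. By \eqref{eq:logfam} and nondegeneracy, over the same point the two branches have values of $\log\e$ and $\beta$ that differ by $O(W^2+\e|\log\e|)$. So \eqref{eq:cov} gives
\be\label{eq:tang}
\nabla_{\eta,S}(\varphi_+-\varphi_-)=O\big(\e^2(W^2+\e|\log\e|)\big).
\ee
Write $\xi=\e^{3/2}(2E_0/\overline a)^{1/2}\omega$ and $\mc Q(\omega)=\int_0^\omega\sqrt{1+t^2}\,dt$. For bounded $\omega$ and fixed $(\eta,S)$, we integrate \eqref{eq:slope}:
\be\label{eq:int}
\varphi_\pm(\xi)=\varphi_\pm(0)\mp4E_0\,\overline a^{-1/2}\mc Q(\omega)\,\e^4+o(\e^4).
\ee

We first prove \eqref{eq:D} in the region $\mc U$ of the plane $\xi=0$ where either (c) applies, or (d) applies and $\varphi_0\ge\varphi_++S^{13/4}$. Fix $\omega$, and take the extremal of the branch $\varphi_\pm$ over $(\xi,\eta,S)$, in the chart $m(q)$. Let $J$ be the time interval of length $C\e|\log\e|$ at the heavy end. For large $C$ it contains the loop, and $r=O(\e^2)$, $\dot r=O(\e)$ near its inner end.

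We replace $r$ by $-r$ on $J$, interpolating on a time interval of length $\e$ at the inner end. We then lift the new planar curve horizontally. If $n=4$ and the heavy end is $t=0$, we lift it in the chart in which $r(q_0)=-\xi$, translating $s$ accordingly. This changes the coefficients in \eqref{eq:chart} by $O(\e^{3/2})$, which does not affect the estimates below.

By the first identity in \eqref{eq:odd}, outside $J$ the function $z_1$ changes by $o(\e^2)$. The other two identities, and dominated convergence, show that the new curve has length
\[
T\pm2\pi ka^{-1}\e^2+o(\e^2),
\]
and that its configuration has coordinates $(-\xi,\eta,S)+o(\e^2)$ and
\[
Z=\varphi_\pm(\xi)\pm4\pi a_3a^{-2}\e^4+o(\e^4).
\]
This configuration lies in the ball whose radius is the new length. The descriptions (c) and (d) hold also for this radius. At fixed coordinates, the derivative of a branch with respect to the radius is $-1/\nu_2(T)=-2\e^2(1+o(1))$. The branch $\varphi_0$ is too large to compete. We conclude that
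\[
\min\{\varphi_+(-\xi),\varphi_-(-\xi)\}\le\varphi_\pm(\xi)\mp D\e^4+o(\e^4).
\]
Take the upper sign and a large $\omega>0$. By \eqref{eq:int}, $\varphi_+(-\xi)$ violates this inequality. So $\varphi_-(-\xi)$ satisfies it, and $\varphi_+(0)-\varphi_-(0)\ge D\e^4+o(\e^4)$. The lower sign and a large negative $\omega$ give the opposite inequality. This proves \eqref{eq:D} on $\mc U$.

By \eqref{eq:tang}, we get $\varphi_+-\varphi_-=O(S^4|\log S|)$ on the whole plane $\xi=0$ near $K_2$. By \eqref{eq:slope}, $\varphi_+-\varphi_-$ then has a unique zero $\xi=c$, and $c=O(S^{3/2}|\log S|^{1/2})$. By \eqref{eq:slope} and \eqref{eq:tang}, $\nabla c=O(S^{1/2}|\log S|)$.

Near a triple ray, consider a point as in (i), or the projection onto $\xi=0$ of a point as in (ii). There $\varphi_0\ge\varphi_+-S^{13/4}$. By (d), this point is at distance $O(S^{5/4})$ from $\mc U$. By \eqref{eq:tang}, \eqref{eq:D} holds there as well. This proves (i).

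Finally, by \eqref{eq:int}, on the set in (ii) $\omega$ tends to the solution $\omega_*$ of $8E_0\overline a^{-1/2}\mc Q(\omega_*)=D$. By \eqref{eq:slope}, the jump is $4\e^{5/2}\big(2E_0(1+\omega_*^2)\big)^{1/2}(1+o(1))$.
\end{proof}

We summarize. Near the origin, the points of the sphere with more than one minimizer lie over the following surfaces, and $\varphi$ is $C^1$ elsewhere.
\begin{itemize}
\item There are two \emph{primary creases}, one for each sign of $\eta$, tangent to $K_1$ at the origin. Each is a graph $\eta=C(\xi,S)$, bounded by two $C^1$ edge curves. It is of class $C^1$ except along one \emph{triple curve}. By Proposition~\ref{prop:graph}(ii) and \eqref{eq:cov}, its tangent planes, and the jump of $\nabla\varphi$ divided by $S^2$, converge to those of $\underline a\,\Phi$.
\item There is one \emph{secondary crease}, tangent to $K_2$. It is the part of $\{\xi=c(\eta,S)\}$ between the two triple curves. The jump of $\nabla\varphi$ across it is of order $S^{5/2}$.
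\end{itemize}

\section{The $C^1$ classification}\label{sec:class}

The following lemma reduces the equivalence of two epigraphs to a comparison of the jumps of the gradients.

\begin{lemma}\label{lem:crit}
Let $\varphi$ and $\tilde\varphi$ be Lipschitz functions near $0\in\R^j$, vanishing at $0$. Assume that $\nabla\tilde\varphi-\psi\nabla\varphi$ agrees almost everywhere with a continuous map, for some continuous function $\psi>0$. Then the germs at $0$ of $\{Z\ge\varphi\}$ and $\{Z\ge\tilde\varphi\}$ are $C^1$-equivalent.
\end{lemma}

\begin{proof}
On a small closed ball, write $\psi=\sum_i\psi_i$ with $\psi_i$ smooth and $\sum_i\|\psi_i\|_\infty<\infty$. Choose $0<\delta_i<1$ with $\delta_i\|\nabla\psi_i\|_\infty\le2^{-i}$. Choose smooth, uniformly Lipschitz functions $\varphi_i$ with $|\varphi_i-\varphi|<\delta_i$. Let $\vartheta\in C_c^\infty(\R)$ satisfy $\vartheta(t)=t$ on $[-1,1]$. The series
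\[
G(x,Z)=\sum_i\psi_i(x)\,\delta_i\,\vartheta\big((Z-\varphi_i(x))/\delta_i\big)
\]
converges in $C^1$, and $\partial_ZG(x,\varphi(x))=\psi(x)$. The Lipschitz function $G_*(x)=\tilde\varphi(x)-G(x,\varphi(x))$ has a continuous gradient, so it is $C^1$. The required diffeomorphism is $(x,Z)\mapsto(x,G(x,Z)+G_*(x))$.
\end{proof}

We shall also change coordinates on the base by \emph{moves}. A move adds to $\xi$, or to $\eta$, a term $\vartheta c$. Here $\vartheta$ is a cut-off function, homogeneous of degree $0$ and supported in a closed cone inside $\{S>0\}\cup\{0\}$. The function $c$ is $C^1$ on this cone away from $0$, with $c=o(S)$ and $\nabla c=o(1)$. A move is a germ of $C^1$ diffeomorphism, tangent to the identity at $0$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:M}}]
(i) If $\dot a>0$, the light end is $t=0$ and the ball is the section $\eta=0$. This plane does not meet $K_1$. By Lemma~\ref{lem:second}, $\varphi(\xi,0,S)$ is $C^1$ outside the curve $\xi=c(0,S)$, $S>0$. A move sends this curve to the positive $S$-axis. After rescaling $Z$, the jump of $\partial_\xi\varphi$ is $2S^{5/2}(1+o(1))$. So the ratio between the jump of $-|\xi|S_+^{5/2}$ and that of $\varphi$ is continuous and positive on the closed half-axis. We extend it to a continuous function $\psi$ and we apply Lemma~\ref{lem:crit}.

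(ii) If $\dot a<0$, the heavy end is $t=0$ and the ball is the section $\xi=0$. By (H3) and \eqref{eq:D}, one of the two branches $\varphi_\pm$ is never minimal in this plane. By (a), (c), and (d), $\varphi(0,\eta,S)$ is $C^1$ outside two $C^1$ curves, which are tangent to the triple rays. Across each of them the jump of the gradient, divided by $S^2$, has a nonzero limit.

We straighten the two curves by moves, and we send them to the positive $x$- and $y$-axes by a linear map. The jumps become $(c_1+o(1))y^2$ and $(c_2+o(1))x^2$, with $c_1,c_2>0$. Rescaling $x$ and $y$, we can arrange that $c_1=c_2=2$. We conclude as in (i).

The two boundaries are not equivalent. Indeed, the set of points where they are not $C^1$ hypersurfaces consists of one arc issuing from the origin in the first case, and of two arcs in the second.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:E} - (i)}]
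For a point $q$ of the sphere, let $\Omega(q)$ be the largest angle between limits at $q$ of tangent hyperplanes at nearby $C^1$ points. A $C^1$ equivalence changes both $\Omega(q)$ and the Euclidean distance $|q|$ from the base point by bounded factors. Its differential at the base point maps the tangent hyperplane $\{Z=0\}$ to the corresponding one.

Consider the limit directions of the sequences $q_i\to0$ with $\liminf\Omega(q_i)/|q_i|^2>0$. By Section~\ref{sec:crease}, they form the cone $K_1$ without its edges. So the two cones $K_1$ are linearly equivalent, and the claim follows from Lemma~\ref{lem:model}(iv).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:E} - (ii)}]
Let $\varphi$ and $\tilde\varphi$ correspond to the same $\kappa$. Rescaling $Z$, we can assume that both have the blow-up $\Phi$. Replacing $\varphi$ by $t^{-3}\varphi(t\,\cdot)$ preserves $\Phi$, and it multiplies the constant $\Gamma$ of Lemma~\ref{lem:second} by $t^{1/2}$. So we can also assume that $\Gamma=\tilde\Gamma$. Moves do not affect these normalizations. We now make the creases coincide, in three steps.

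First, by one move for each function, we arrange that $\{\varphi_+=\varphi_-\}$ and $\{\tilde\varphi_+=\tilde\varphi_-\}$ are both the plane $\xi=0$, near $K_2$.

Second, consider a primary crease $\eta=C(\xi,S)$. Along the triple curve, which now lies in $\xi=0$, the derivative $\partial_\xi C$ has the nonzero jump
\[
\mathsf j(S)=\partial_\xi(\varphi_+-\varphi_-)/\partial_\eta(\varphi_0-\varphi_+).
\]
By our normalizations, the continuous function $\mathsf j/\tilde{\mathsf j}$ tends to $1$ as $S\to0$. Near the triple ray we apply to $\varphi$ the move that adds to $\xi$ the function
\[
\int_S^{S+\xi}\big(\mathsf j(t)/\tilde{\mathsf j}(t)-1\big)\,dt .
\]
It fixes the plane $\xi=0$ and makes $\mathsf j=\tilde{\mathsf j}$. By further moves in $\xi$, supported near the edges, we make the edge curves of $\varphi$ and $\tilde\varphi$ have the same projections onto the $(\xi,S)$-plane.

Third, the difference $\tilde C-C$ is now $C^1$ also across $\xi=0$, and it extends past the edges by Lemma~\ref{lem:edge}. It is $o(S)$ and its gradient is $o(1)$. We add it to $\eta$, by one move for each sign of $\eta$. These moves preserve the plane $\xi=0$. So the primary creases, the triple curves, and the secondary creases of $\varphi$ and $\tilde\varphi$ now coincide.

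At a point of a crease where two branches meet, the jumps of $\nabla\tilde\varphi$ and $\nabla\varphi$ are both normal to the crease, and they have the same sign. Let $\psi>0$ be their ratio. It is continuous on each of these pieces. We check that it extends continuously to the closure of the creases.

On a triple curve, the three jumps of $\nabla\varphi$ have zero sum, and they are pairwise independent because $\mathsf j\ne0$. The same holds for $\nabla\tilde\varphi$. So the three limits of $\psi$ agree. On an edge curve, $\Theta$ and $\tilde\Theta$ are $C^1$ and have a simple zero along the same curve. So $\psi$ has a positive continuous limit there. At the origin, $\psi\to1$ along the primary creases, since the two functions have the same model. This is uniform near the edges, by Lemma~\ref{lem:edge}. Along the secondary crease, $\psi\to1$ because $\Gamma=\tilde\Gamma$.

We extend $\psi$ to a positive continuous function near $0$. Then $\nabla\tilde\varphi-\psi\nabla\varphi$ has no jump across the creases. Both gradients are continuous at the edge curves and at the origin. The claim follows from Lemma~\ref{lem:crit}.
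\end{proof}

\end{document}
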